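\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=30mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The edit distance between random words\\ over a large alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the edit distance between two random words, when letters rarely coincide, to the current of a long-range exclusion process on $\Z$. It follows that two long uniform words of length $n$ over $k$ letters are at distance about $(1-c/k)n$ when $k$ is large, for an absolute constant $c$ between $3$ and $5$. This proves a conjecture of Bilardi and Schimd.
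\end{abstract}

\section{Introduction}

The edit distance $D(x,y)$ between two words is the least number of substitutions, insertions and deletions of single letters that turn $x$ into $y$. We ask how large it is for two long unrelated words over a large alphabet. This is a problem of first-passage percolation. Indeed, $D(x,y)$ is the distance between opposite corners of a directed grid whose horizontal and vertical edges have length $1$, and where the diagonal of the cell $(i,j)$ has length $0$ if $x_i=y_j$ and $1$ otherwise.

Let $X$ and $Y$ be independent uniform words of length $n$ over $k$ letters. By subadditivity, the limit
$$
\alpha_k=\lim_{n\to\infty}\frac{\E D(X,Y)}{n}
$$
exists. It is the analogue of the Chv\'atal--Sankoff constant $\gamma_k$ of the longest common subsequence problem \cite{CS}, and its value is unknown for every $k\geq2$.

Kiwi, Loebl and Matou\v{s}ek \cite{KLM} proved that $\gamma_k\sim 2/\sqrt k$. No such result was available for $\alpha_k$. Using substitutions only on one side, and comparing with common subsequences on the other, one gets
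$$
\frac1k\ \leq\ 1-\alpha_k\ \leq\ \gamma_k .
$$
Bilardi and Schimd \cite{BS} showed that $\alpha_k$ is computable and, by counting edit scripts, gave a lower bound on $\alpha_k$ that tends to $1$. They conjectured that $k(1-\alpha_k)$ has a finite limit, and their simulations point to a value between $3$ and $4$. To our knowledge, even the order of magnitude of $1-\alpha_k$ had not been established. We prove their conjecture, with a rate.

\begin{theo}\label{T1}
There is a constant $c$, with $3\leq c<5$, such that as $k\to\infty$
$$
\alpha_k=1-\frac ck+\mathcal O\left(k^{-4/3}(\log k)^{1/3}\right).
$$
\end{theo}

One half of this estimate holds with no error term, and with one of the two words chosen arbitrarily. To first order in $1/k$, no word is therefore closer to a random word than another random word is.

\begin{theo}\label{T2}
For all $k\geq2$, all $n\geq1$ and every word $x$ of length $n$,
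$$
\E D(x,Y)\geq n\left(1-\frac ck\right).
$$
\end{theo}

Neither the uniform distribution nor the unit costs play a special role. For $\theta>0$, let $S(x,y)$ be the maximum, over all alignments of $x$ and $y$, of the number of matches minus $\theta$ times the number of indels (insertions and deletions). For words of the same length $n$, an alignment with $m$ matches and $g$ indels has $n-m-g/2$ substitutions, so that
\begin{equation}\label{DS}
D(x,y)=n-S(x,y)\qquad\text{when }\theta=1/2 .
\end{equation}
Likewise, the scheme that gives $1$ to a match, $-\mu$ to a substitution and $-\delta$ to an indel, with $0\leq\mu<2\delta$, has optimal value $(1+\mu)S-\mu n$ for $\theta=(\delta-\mu/2)/(1+\mu)$. If all letters are independent with law $p$, superadditivity lets us define $\sigma(p)=\lim_n\E S/n=\sup_n \E S/n$.

\begin{theo}\label{T3}
For each $\theta>0$ there is a finite constant $c(\theta)\geq1$, with $c(1/2)=c$, such that
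$$
\sigma(p)=\big(c(\theta)+o(1)\big)\,q\qquad\text{as }q:=\sum_a p_a^2\to0,
$$
uniformly over the letter distributions $p$.
\end{theo}

The constant $c$ is the current of the particle system of Section \ref{S2}. We have no closed formula for it, and we do not prove the bound $c\leq4$ suggested by the simulations. We do not expect the error term of Theorem \ref{T1} to be optimal.

Our approach comes from the work of Basdevant, Enriquez, Gerin and Gou\'er\'e \cite{BEG,BEGG} on distances in percolation with few closed edges. They pass to a simplified model in which the increments of the distance form an exclusion process. They then fix a geodesic of that model, observe that the defects it meets remain independent of it, and repair these defects one at a time. We follow the same plan, with rare matches in place of rare closed edges. Exclusion processes have been used for other alignment problems by Bundschuh \cite{Bu} and by Bukh and Cox \cite{BC}. A Poisson limit for rare edges of length zero, in an i.i.d.\ environment, was obtained in \cite{BGT}.

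Two points differ from \cite{BEGG}. Our particle system is not the TASEP, and no exact formula is used. Moreover, the matches are strongly dependent, so that neither bound comes from an inclusion of graphs. For the lower bound on $D$ (Section \ref{S3}), we test the alignment profile against an independent copy of the simplified model. This is in the spirit of the sources and sinks of \cite{CG}. For the upper bound (Section \ref{S4}), we extract from the two words a copy of the simplified model that is exactly independent of the first word. Theorem \ref{T3} is proved in Section \ref{S5}.

\section{The connection with an exclusion process}\label{S2}

We fix $\theta>0$ and write $C$ for constants that depend only on $\theta$.

\subsection{Alignments and the lane model}

Let $y$ have length $n$ and $x$ have length $n+d$. A \emph{match} is a pair $(i,j)$ with $x_i=y_j$. We call $i$ its column, $j$ its row and $i-j$ its \emph{lane}. A \emph{chain} is a sequence of $m\geq0$ matches whose rows and columns both increase strictly. If their lanes are $d_1,\dots,d_m$, we put $d_0=0$, $d_{m+1}=d$ and
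\begin{equation}\label{score}
V=\sum_{r=0}^m|d_{r+1}-d_r|,\qquad \text{score}=m-\theta V .
\end{equation}
An alignment containing these matches has at least $V$ indels, and one such alignment has exactly $V$. Hence $S(x,y)$ is the largest score of a chain. Deleting a term cannot increase $V$, so it lowers the score by at most $1$.

In the \emph{lane model}, the matches are replaced by a Poisson process $\Pi$ on $\Z\times(0,\infty)$ with rate $1$ on each lane $\{d\}\times(0,\infty)$. A \emph{path} of duration $t$ consists of points $(d_1,t_1),\dots,(d_m,t_m)$ of $\Pi$ with $0<t_1<\dots<t_m\leq t$, together with a final lane $d$. Its score is again given by \eqref{score}. Let $H_t(d)$ be the largest score of such a path.

\begin{remark}
This model simplifies the alignment problem in two ways, if one unit of time stands for $k$ rows.
\begin{enumerate}
\item It ignores the dependence between matches. For instance, three matches at the corners of a rectangle force a fourth one.
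\item It ignores the order of the columns. In a chain, each move of one lane to the left uses up a row, whereas in a path it takes no time.
\end{enumerate}
\end{remark}

We first check that $H_t$ is finite. Let $Z_t$ be the supremum of $2m-\theta V/2$ over all paths of duration $t$, with any final lane. For $\lambda>0$, put $\rho=\sum_{u\in\Z}e^{-\lambda\theta|u|/2}$. The mean number of paths with $m$ points on prescribed lanes is $t^m/m!$, whence
\begin{equation}\label{Z}
\E e^{\lambda Z_t}\leq\sum_{m\geq0}\frac{t^m}{m!}\,e^{2\lambda m}\rho^{m+1}=\rho\exp\left(t\rho e^{2\lambda}\right).
\end{equation}
In particular there is a constant $C_0$ such that $\E e^{Z_t}\leq e^{C_0t}$ for $t\geq1$. Every path satisfies
\begin{equation}\label{wild}
\text{score}\leq Z_t-m-\theta V/2,\qquad\text{so that}\qquad H_t(d)\leq Z_t-\theta|d|/2 .
\end{equation}
The function $H_t$ is $\theta$-Lipschitz, and $H_0(d)=-\theta|d|$. At a point $(e,t)$ of $\Pi$ we have $H_t=U_eH_{t-}$, where
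$$
U_ef(d)=\max\big(f(d),\,f(e)+1-\theta|d-e|\big).
$$

Suppose for a moment that $\theta=1/2$. Then $H_t(d)\in\Z+d/2$, so the increments of $H_t$ are $\pm1/2$. Put a particle on the bond $\{d,d+1\}$ when $H_t(d+1)-H_t(d)=-1/2$.

\begin{prop}\label{Ppart}
Let $\theta=1/2$. At a point of $\Pi$ on lane $e$, the nearest particle to the left of $e$ jumps to the nearest empty bond to the right of $e$. The height $H(d)$ increases by $1$ if this particle jumps over $d$, and does not change otherwise.
\end{prop}

\begin{proof}
For $t>0$, a path moving away from the origin can collect arbitrarily many points, so $H_t(d)+|d|/2\to\infty$ as $|d|\to\infty$. Hence the particle and the empty bond in the statement exist. The number $H(e)-H(d)-|d-e|/2$ is a nonpositive integer. Thus $U_e$ raises $H(d)$, by exactly $1$, if and only if this number is zero. This means that $H$ goes straight down from $e$ to $d$. The raised lanes are therefore those between the particle and the empty bond, and only these two bonds change their state.
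\end{proof}

When the two bonds are adjacent, this is a jump of the TASEP.

We return to a general $\theta$. For two $\theta$-Lipschitz functions on $\Z$, we write
$$
\pair fg=\sup_d\big(f(d)+g(d)\big),\qquad \Delta_e(f,g)=\big(f(e)+g(e)+1-\pair fg\big)^+ .
$$
The Lipschitz property gives $\sup_d(g(d)-\theta|d-e|)=g(e)$, and the same holds for $f$. Therefore
\begin{equation}\label{dual}
\pair{U_ef}g=\pair f{U_eg}=\pair fg+\Delta_e(f,g).
\end{equation}

\begin{lem}\label{Lcomp}
Let $h$ be a random $\theta$-Lipschitz function, independent of $\Pi$, such that $h(0)\geq0$ and $\E\sup_d(h(d)-\theta|d|/4)<\infty$. Then
$$
\E\pair h{H_T}-\E\pair h{H_0}=\int_0^T\E\sum_{e\in\Z}\Delta_e(h,H_t)\,dt .
$$
\end{lem}

\begin{proof}
By \eqref{wild}, the variable $\pair h{H_T}$ is integrable. Also by \eqref{wild}, only finitely many paths of duration $T$ have $\text{score}+h(d)\geq0$. So $t\mapsto\pair h{H_t}$ is a step function on $[0,T]$ that jumps only at the times of $\Pi$. By \eqref{dual}, its jump at a point $(e,t)$ is $\Delta_e(h,H_{t-})$. The compensation formula for $\Pi$ gives the result.
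\end{proof}

\subsection{Asymptotics in the lane model}

Concatenating paths shows that $\E H_t(0)$ is superadditive, so we may define
$$
c(\theta)=\lim_{t\to\infty}\frac{\E H_t(0)}t=\sup_{t>0}\frac{\E H_t(0)}t\in[1,C_0].
$$
For $\theta=1/2$, this is the current of particles through the origin. We write $c$ for $c(\theta)$ from now on. Going to lane $d$ and back gives $2\E H_t(d)\leq\E H_{2t}(0)$, so
\begin{equation}\label{mean}
\E H_t(d)\leq ct\qquad\text{for all }t\text{ and }d .
\end{equation}

Put $\kappa=\min(1,\theta/2)$ and $K=C_0/\kappa$. A path of duration $t$ is \emph{tame} if $m\leq Kt$ and $V\leq Kt$. For $|d|\leq Kt$, let $G_t(d)$ be the best score of a tame path with final lane $d$. The next estimate follows the method of Alexander \cite{Al}.

\begin{prop}\label{Prate}
For all $t\geq4$,
$$
\E G_t(0)\geq ct-C\sqrt{t\log t}\qquad\text{and}\qquad \E\max_dH_t(d)\leq ct+C\sqrt{t\log t}.
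$$
\end{prop}

\begin{proof}
We use the following inequality from \cite[Section 3]{BP}. Let $F$ be a bounded function of a Poisson process $\Pi$ that does not decrease when a point is added. If $\sum_{\pi\in\Pi}(F(\Pi)-F(\Pi\setminus\{\pi\}))^2\leq v$ almost surely, then $\P(F\geq\E F+u)\leq e^{-u^2/4v}$ for all $u\geq0$.

This applies to $G_t(d)$ with $v=Kt$. Indeed, removing a point has no effect unless the point lies on a fixed optimal tame path, and in that case it costs at most $1$. Let $t\geq2$ and $\lambda=\sqrt{(\log t)/t}\leq1$. Then
$$
\E e^{\lambda(G_t(d)-\E G_t(d))}\leq1+\lambda\int_0^\infty e^{\lambda u-u^2/4Kt}\,du\leq t^C .
$$
By \eqref{wild}, a path with final lane $d$ that is not tame has score at most $Z_t-\kappa\max(Kt,|d|)$. By Jensen's inequality, $\E e^{\lambda Z_t}\leq e^{\lambda\kappa Kt}$. Setting $g_t=\max_d\E G_t(d)\in[0,ct]$, we obtain
\begin{equation}\label{Sigma}
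\Sigma:=\sum_d\E e^{\lambda H_t(d)}\leq\sum_{|d|\leq Kt}\E e^{\lambda G_t(d)}+\sum_{d\in\Z}e^{-\lambda\kappa(|d|-Kt)^+}\leq t^Ce^{\lambda g_t}.
\end{equation}
The second claim follows, since $\lambda\,\E\max_dH_t(d)\leq\log\Sigma$.

Next, cut a path of duration $Lt$ into $L$ pieces of duration $t$ and sum over the intermediate lanes. By independence, $\E e^{\lambda H_{Lt}(0)}\leq\Sigma^L$. Jensen's inequality and the limit $L\to\infty$ give $\lambda ct\leq\log\Sigma$. By \eqref{Sigma}, this yields $g_t\geq ct-C\sqrt{t\log t}$. Finally, a tame path from $0$ to $d$ followed by a tame path from $d$ to $0$ is tame for the duration $2t$. By symmetry $\E G_{2t}(0)\geq2g_t$, which proves the first claim.
\end{proof}

\begin{prop}\label{Pconst}
We have $3\leq c(1/2)<5$.
\end{prop}

The proof relies on the particle description and is given in the Appendix.

\section{The lower bound}\label{S3}

We show that $\E S(x,Y)\leq cn/k$ for every word $x$ of length $n$. By \eqref{DS}, the case $\theta=1/2$ is Theorem \ref{T2}.

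\begin{proof}[Proof of Theorem \ref{T2}]
We drop the condition on columns. Let $h_j(d)$ be the best score, with final lane $d$, of a sequence of matches whose rows increase strictly and are at most $j$. Then $S(x,Y)\leq h_n(0)$. Each $h_j$ is $\theta$-Lipschitz and satisfies $h_0\leq h_j\leq h_0+n$, where $h_0(d)=-\theta|d|$. If $E_j$ is the set of lanes of the matches in row $j$, then
$$
h_j=\max\Big(h_{j-1},\ \max_{e\in E_j}U_eh_{j-1}\Big).
$$
Take $\Pi$ independent of $Y$. By \eqref{dual}, for every $t$,
$$
\pair{h_j}{H_t}-\pair{h_{j-1}}{H_t}\leq\sum_{e\in E_j}\Delta_e(h_{j-1},H_t).
$$
As $x$ is fixed, $E_j$ is independent of $(h_{j-1},\Pi)$, and it contains a given lane with probability at most $1/k$. Moreover $\pair{h_0}{H_t}=H_t(0)$, while $\pair{h_n}{H_t}\geq h_n(0)+H_t(0)$. Summing over $j$, we get
\begin{equation}\label{sumj}
\E h_n(0)\leq\frac1k\sum_{j=1}^n\E\sum_e\Delta_e(h_{j-1},H_t).
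\end{equation}
We now average over $t\in[0,T]$. Since $\pair{h_{j-1}}{H_T}\leq n+H_T(0)$ and $\pair{h_{j-1}}{H_0}\geq0$, Lemma \ref{Lcomp} and \eqref{mean} give
$$
\int_0^T\E\sum_e\Delta_e(h_{j-1},H_t)\,dt\leq n+cT .
$$
Hence \eqref{sumj} implies $\E h_n(0)\leq\frac nk\left(c+\frac nT\right)$. It remains to let $T\to\infty$.
\end{proof}

\section{The upper bound}\label{S4}

We now have to produce a good chain. We first build a good path of the lane model from the two words, and then discard the few points that prevent it from being a chain. In this section $X$ and $Y$ are infinite uniform words, and $S_n$ is the optimal score of their prefixes of length $n$.

\subsection{The construction of a path independent of the first word}

Let $T\geq4$, $R=\lfloor KT\rfloor$, $I=\{-R,\dots,R\}$ and $N=2R+1$, and assume that $N\leq k$. We only use the rows $j>R$. For $d\in I$, call the pair $(j,d)$ \emph{bad} if the letter $X_{j+d}$ occurs more than once in $X_{j-R},\dots,X_{j+R}$. This has probability at most $N/k$.

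For each row $j$, choose as a function of $X$ an injection $\phi_j$ from $I$ into the alphabet such that $\phi_j(d)=X_{j+d}$ whenever $(j,d)$ is not bad. This is possible because the prescribed letters are distinct and $N\leq k$. We say that row $j$ \emph{rings on lane} $d$ if $Y_j=\phi_j(d)$. A ring that is not bad is a match.

\begin{lem}\label{Lring}
The word $X$, the set of rows that ring, and the list of the lanes of the successive rings are independent. The rows ring independently with probability $N/k$, and the lanes are i.i.d.\ uniform on $I$.
\end{lem}

\begin{proof}
Given $X$, the rows are independent. Each of them rings on at most one lane, and on a given lane of $I$ with probability exactly $1/k$. This conditional law does not depend on $X$.
\end{proof}

Group the successive rings into blocks whose sizes are i.i.d.\ Poisson variables of mean $NT$, independent of the words. In each block, the list of lanes has the law of the chronological list of lanes of $\Pi$ in $I\times(0,T]$. The variable $G_T(0)$ is a function of that list alone. In each of the first $L$ blocks we may thus select, using only its list of lanes, a tame path from lane $0$ to lane $0$ whose score has the law of $G_T(0)$.

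Concatenate these paths. Let $j_1<\dots<j_m$ be the rows of the selected rings and $d_1,\dots,d_m$ their lanes. With $V$ as in \eqref{score} and final lane $0$, we have
\begin{equation}\label{path}
m\leq KTL,\qquad V\leq KTL,\qquad \E[m-\theta V]\geq L\,\E G_T(0).
\end{equation}
Let $\mathcal T$ be the $\sigma$-field generated by the list of lanes and the block sizes. It determines the ranks and the lanes of the selected rings. By Lemma \ref{Lring}, it is independent of $X$ and of the set of rows that ring.

\subsection{How to discard bad and late rings}

Write $i_r=j_r+d_r$ for the column of the $r$-th selected ring, and call this ring \emph{late} if $i_r\leq\max_{s<r}i_s$. The selected rings that are neither bad nor late form a chain.

\begin{lem}\label{Lbad}
The mean number of selected rings that are bad is at most $KTLN/k$. The same bound holds for the late ones.
\end{lem}

\begin{proof}
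The pairs $(j_r,d_r)$ are independent of $X$, and whether a given pair is bad depends only on $X$. This proves the first claim.

For $2\leq r\leq m$, call a row $j\in(j_{r-1},j_r]$ \emph{blocked} if $j+d_r\leq\max_{s<r}i_s$. No other row is blocked. Given $\mathcal T$, whether $j$ is blocked is determined by which of the earlier rows ring. Row $j$ itself rings with probability $N/k$, independently of all this. Since a late ring lies in a blocked row, the mean number of late rings is at most $N/k$ times the mean number of blocked rows.

It is therefore enough to show that at most $V$ rows are blocked. Put
$$
a_r=\max_{s\leq r}i_s-i_r,\qquad u_r=a_{r-1}+d_{r-1}-d_r .
$$
A row $j\in(j_{r-1},j_r]$ is blocked exactly when $j-j_{r-1}\leq u_r$. The number of such rows is $b_r=\min(j_r-j_{r-1},u_r^+)$. We also have $a_r=(u_r-(j_r-j_{r-1}))^+$. Hence
$$
b_r+a_r=u_r^+\leq a_{r-1}+|d_r-d_{r-1}| .
$$
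As $a_1=0$ and $a_m\geq0$, summing over $r$ gives $\sum_rb_r\leq V\leq KTL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $W$ be the score of the chain that remains after discarding the bad and the late rings. Each deletion costs at most $1$, so \eqref{path} and Lemma \ref{Lbad} give
$$
\E W\geq L\left(\E G_T(0)-2KTN/k\right).
$$
Let $\tau_L$ be the row of the last ring in the first $L$ blocks. A block has $NT$ rings on average and a ring occurs every $k/N$ rows on average, so $\tau_L/L\to kT$ almost surely. Fix $\eps>0$ and take $n=\lceil(1+\eps)kTL\rceil$. If $\tau_L+R\leq n$, then $S_n\geq W$. In all cases $S_n\geq0$ and $W\leq KTL$. Thus
$$
\E S_n\geq\E W-KTL\,\P(\tau_L+R>n).
$$
Let $L\to\infty$ and then $\eps\to0$. Writing $\sigma_k=\lim\E S_n/n$, we get from Proposition \ref{Prate}
$$
k\sigma_k\geq\frac{\E G_T(0)}T-\frac{2KN}k\geq c-C\sqrt{\frac{\log T}T}-\frac{CT}k .
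$$
We choose $T=k^{2/3}(\log k)^{1/3}$, for which $N\leq k$ when $k$ is large. Together with Section \ref{S3}, this gives
$$
c-Ck^{-1/3}(\log k)^{1/3}\leq k\sigma_k\leq c .
$$
For $\theta=1/2$ we have $\sigma_k=1-\alpha_k$ by \eqref{DS}, and Proposition \ref{Pconst} gives the bounds on $c$.
\end{proof}

\section{Other letter distributions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
Take any sequence of laws $p$ with $q\to0$. Fix $T\geq4$, keep the notation $R,I,N$ of Section \ref{S4}, and put $\ell=\lfloor T/q\rfloor$. We index $X$ by $\Z$.

Consider the indicators of the events $\{X_{j+d}=Y_j\}$ for $1\leq j\leq\ell$ and $d\in I$. Call two of them neighbours if they share a row or a column. Each indicator has mean $q$, has at most $2N$ neighbours, and is independent of the family of its non-neighbours. By \cite[Theorem 2]{AGG}, the total variation distance between these indicators and independent Poisson variables of mean $q$ is at most $4(b_1+b_2)$. Here $b_1$ is the sum of the products of the means over ordered pairs of neighbours, equal pairs included, and $b_2$ is the sum of the means of the products over distinct neighbours. Since $\sum_ap_a^3\leq q^{3/2}$, we have
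$$
b_1+b_2\leq2N^2\ell\,(q^2+q^{3/2})\longrightarrow0 .
$$
So the list of the lanes of these matches, ordered by rows, converges in law to the list of lanes of $\Pi$ in $I\times(0,T]$. Moreover, with probability tending to $1$, their rows are more than $N$ apart from each other and from $0$ and $\ell$. On this event the condition on columns holds automatically.

Let $S^{(d)}=S(X_1\dots X_{\ell+d},\,Y_1\dots Y_\ell)$ for $d\geq-\ell$. For $d\in I$, let $G^{(d)}$ be the corresponding maximum over chains with $m,V\leq KT$. By the above, $G^{(d)}$ converges in law to $G_T(d)$, and it is uniformly bounded. Since $\sigma(p)\geq\E G^{(0)}/\ell$, Proposition \ref{Prate} gives
$$
\liminf\frac{\sigma(p)}q\geq c-C\sqrt{\frac{\log T}T}.
$$

For the converse, note that the matches of a chain involve distinct positions in both words. The mean number of chains with $m$ matches on prescribed lanes is thus at most $\binom\ell mq^m\leq T^m/m!$. So \eqref{Z} holds for chains, with $t=T$, and the chains that are not tame can be bounded exactly as in \eqref{Sigma}. With $\lambda=\sqrt{(\log T)/T}$, we obtain
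$$
\limsup\Sigma'\leq T^Ce^{\lambda cT},\qquad\text{where }\Sigma'=\sum_{d\geq-\ell}\E e^{\lambda S^{(d)}} .
$$
Now take two words of length $L\ell$ and cut the second into $L$ pieces of length $\ell$. An optimal alignment induces a cut of the first word into $L$ consecutive pieces, and its score is at most the sum of the optimal scores of the $L$ pairs of pieces. For a fixed cut these pairs are independent. Summing over the cuts gives $\E e^{\lambda S}\leq(\Sigma')^L$, and hence $\lambda\ell\sigma(p)\leq\log\Sigma'$. Therefore
$$
\limsup\frac{\sigma(p)}q\leq c+C\sqrt{\frac{\log T}T}.
$$
Letting $T\to\infty$ completes the proof.
\end{proof}

\subsection*{Appendix: Proof of Proposition \ref{Pconst}}

Throughout, $\theta=1/2$.

\begin{proof}[Proof that $c\geq3$]
Let $B$ be a two-sided simple random walk with steps $\pm1/2$ and $B(0)=0$, independent of $\Pi$. The function $B+H_t$ takes integer values and tends to $-\infty$ at both ends, by \eqref{wild}. Hence $\sum_e\Delta_e(B,H_t)$ is the cardinality of its set $A$ of maximisers. We claim that $\E[\,|A|\mid H_t]\geq3$.

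Condition on $H_t$. Let $F_d$ be the event that $d$ and $d+1$ both lie in $A$, and that the bond between them carries a particle. On $F_d$, the walk $B$ goes up along this bond. Reverse that single step. This lowers $B+H_t$ by $1$ on $[d+1,\infty)$ relative to $(-\infty,d]$, and so makes $d$ the last maximiser.

Conversely, if $d$ is the last maximiser, then both $B$ and $H_t$ go down along the bond, and reversing the step produces $F_d$. The reversal preserves the law of the steps, so
$$
\sum_d\P(F_d\mid H_t)=\sum_d\P(\max A=d\mid H_t)=1 .
$$
Thus the mean number of occupied bonds with both ends in $A$ is $1$. The same argument with the first maximiser shows that the mean number of empty bonds with both ends in $A$ is also $1$. A finite nonempty subset of $\Z$ has more elements than inner bonds, and the claim follows.

Lemma \ref{Lcomp} now gives $\E\pair B{H_T}\geq3T$. On the other hand, for $0<\eps<1$, we get from \eqref{wild}
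$$
\pair B{H_T}\leq(1-\eps)\max_dH_T(d)+\eps Z_T+\sup_d\big(B(d)-\eps|d|/4\big).
$$
The last term has a finite mean that does not depend on $T$. By Proposition \ref{Prate}, we conclude that $3\leq(1-\eps)c+\eps C_0$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[Proof that $c<5$]
Fix $z>1$, and put $w_t(d)=z^{2H_t(d)}$ and $Q_t=\sum_dw_t(d)$. By \eqref{Z} and \eqref{wild}, $\E Q_t$ is finite. Let $n_t(d)$ be the number of lanes $e\neq d$ such that $H_t$ goes straight down from $e$ to $d$. By the proof of Proposition \ref{Ppart}, the height at $d$ increases by $1$ at rate $1+n_t(d)$. Hence
$$
\E Q_t=Q_0+(z^2-1)\int_0^t\E\sum_dw_s(d)\big(1+n_s(d)\big)\,ds .
$$
Split the bonds of $\Z$ into maximal runs along which $H_s$ is monotone. Each run has a top, since $H_s$ tends to $-\infty$ at both ends. Consider a run of $M\leq\infty$ bonds whose top has weight $w$. Its contribution to $\sum_dw_s(d)n_s(d)$ is
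$$
w\sum_{i=1}^Miz^{-i}\leq\frac z{z-1}\,w\sum_{i=1}^Mz^{-i},
$$
because truncating a geometric distribution lowers its mean. Now write $Q_s$ as the sum, over all bonds, of the average weight of their two ends. The same run contributes $\frac{z+1}2\,w\sum_{i=1}^Mz^{-i}$ to this sum. It follows that
$$
\sum_dw_s(d)n_s(d)\leq\frac{2z}{z^2-1}\,Q_s .
$$
Gronwall's lemma gives $\E Q_t\leq Q_0\,e^{(z^2+2z-1)t}$. Since $2\log z\cdot\E H_t(0)\leq\log\E Q_t$, we obtain
$$
c\leq\frac{z^2+2z-1}{2\log z}.
$$
For $z=7/4$ the right-hand side is less than $4.98$.
\end{proof}

\end{document}
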